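# The exact rate of convergence in the entropic Erdős–Kac theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Chistyakov and Kösters proved that the relative entropy $D_n$ between the normalized maximum of a random walk and the half-normal law tends to zero if and only if $D_1<\infty$. We determine the rate. Under the same hypothesis we prove a quantitative bound, and for every $0<r\le 1/2$ we characterize the step distributions with $D_n=O(n^{-r})$. We prove that $\sqrt n\,D_n\to\sqrt{2/\pi}\,K$, where $K$ is an entropy functional of the ladder renewal density, under tail conditions that are necessary and sufficient. The constant $K$ vanishes exactly when the positive steps are exponential, and in that case we compute $\lim nD_n$.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with law $F$, $EX=0$ and $EX^2=1$. Put $S_n=X_1+\dots+X_n$ and $M_n=\max(0,S_1,\dots,S_n)$, and let $Z$ be standard normal. Let $D_n$ be the relative entropy of the law of $M_n/\sqrt n$, conditioned on $M_n>0$, with respect to the law of $|Z|$.

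### Previous results

Bobkov, Chistyakov and Kösters [1] proved that $D_n\to0$ if and only if $D_1<\infty$. They gave no rate, but suggested that Fourier methods should lead to the exact one. To my knowledge, theirs is still the best result on $D_n$.

More is known in weaker senses. If $E|X|^3<\infty$, the Kolmogorov distance between $M_n/\sqrt n$ and $|Z|$ is $O(n^{-1/2})$ (Nagaev [2], Aleshkyavichene [3]). Denisov, Tarasov and Wachtel [4] recently refined this to a corrected diffusion approximation. Local limit theorems for $M_n$ are proved in [5, 6]. None of these results gives a rate for $D_n$.

For sums, Bobkov, Chistyakov and Götze [7] showed that the relative entropy of $S_n/\sqrt n$ with respect to $Z$, once finite, is $O(1/n)$ under a fourth moment. It is $o((n\log n)^{-(s-2)/2})$ under a moment of order $s\in[2,4)$. We shall see that maxima behave differently.

### New results

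The first theorem makes the main theorem of [1] quantitative with no additional assumption.

**Theorem 1.** If $D_1<\infty$, there is a constant $C=C(F)$ such that, for all $n\ge1$,
$$D_n\le C\,E\big[X^2\min(1,|X|/\sqrt n)\big].$$

The second characterizes polynomial rates. The two tails of $X$ play different roles.

**Theorem 2.** Let $0<r\le1/2$. Then $D_n=O(n^{-r})$ if and only if $D_1<\infty$ and, as $x\to\infty$,
$$P(X>x)=O\big(x^{-2-2r}(\log x)^r\big),\qquad P(X<-x)=O\big(x^{-2-r}\big).\tag{1.1}$$
For $r<1/2$, the same equivalence holds with $o$ in place of $O$ throughout.

Let $H$ be the first strict ascending ladder height, $m=EH$, and $U$ the renewal measure of $H$. If $D_1<\infty$, then $U$ has a density $u$ on $(0,\infty)$. Put
$$\Psi(t)=t\log t-t+1\ge0,\qquad K=\int_0^\infty\Psi(m\,u(x))\,dx\in[0,\infty].$$

**Theorem 3.** Let $D_1<\infty$. Then $\liminf\sqrt n\,D_n\ge\sqrt{2/\pi}\,K$. Moreover,
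$$\lim_{n\to\infty}\sqrt n\,D_n=\sqrt{2/\pi}\,K<\infty\tag{1.2}$$
holds if and only if
$$P(X>x)=o\big(x^{-3}\sqrt{\log x}\big),\qquad P(X<-x)=o\big(x^{-5/2}\big).\tag{1.3}$$
In particular, (1.2) holds if $E(X^+)^3<\infty$ and $E(X^-)^{5/2}<\infty$.

**Theorem 4.** Let $D_1<\infty$. Then $K=0$ if and only if the law of $X$ given $X>0$ is exponential; its mean is then $m$. In that case, if $E|X|^3<\infty$ and $\kappa=EX^3$,
$$\lim_{n\to\infty}nD_n=\frac{7\kappa^2}{72}-\frac{\kappa m}{6}+\Big(\frac12-\frac1\pi\Big)m^2>0,$$
while $nD_n\to\infty$ if $E|X|^3=\infty$.

Theorems 3 and 4 give the exact asymptotics of $D_n$ whenever $D_1$ and $E|X|^3$ are finite. Even for Gaussian steps the order is $n^{-1/2}$. For power tails we obtain the following.

**Corollary 5.** If $D_1<\infty$ and $P(\pm X>x)\asymp x^{-2-\alpha_\pm}$ with $\alpha_\pm>0$, then
$$D_n\asymp n^{-1/2}+n^{-\alpha_-}+(n\log n)^{-\alpha_+/2}.$$

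As in [1], the upper bounds start from an identity of Nagaev and split off a bounded component of $F$. We then use exponential tilting to obtain a Gaussian-weighted $L^2$ estimate. A cancellation (Lemma 8) removes the left tail from the error near the origin, and this gives the sharp condition in (1.3).

## 2. Fluctuation estimates

Constants $c,C>0$ depend only on $F$. We write $\Delta_x$ for the unit mass at $x$ and $\hat\mu(z)=\int e^{zx}\mu(dx)$, with the same notation for densities. Put
$$T_\pm(x)=E[X^2;X^\pm>x],\qquad \delta_\pm(x)=\frac1x\int_0^xT_\pm=E\big[(X^\pm)^2\min(1,X^\pm/x)\big],\qquad \bar\delta_\pm(x)=\frac1x\int_0^x\delta_\pm .$$
Symbols without a sign denote sums, for example $\delta=\delta_++\delta_-$. All these functions decrease to $0$, and $T_\pm\le\delta_\pm\le\bar\delta_\pm$. Also $x\delta_\pm(x)$ is nondecreasing, so $\delta_\pm(x)\ge c/x$ for $x\ge1$.

Let $\mu_n$ be the law of $M_n$, and $a_n=P(M_n=0)$. Let $H'\ge0$ be the absolute value of the first weak descending ladder height. Put $U_0=U'_0=\Delta_0$ and
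$$U_k=P(S_1,\dots,S_k>0,\ S_k\in\cdot\,),\qquad U'_k=P(S_1,\dots,S_k\le0,\ -S_k\in\cdot\,).$$
Splitting at the first time the maximum is attained and reversing time gives
$$\mu_n=\sum_{k=0}^na_{n-k}U_k.\tag{2.1}$$

We use the following classical facts.

* **(F1)** [8, Chs. XI, XII, XVIII] We have $EH\cdot EH'=1/2$ and $1-Ee^{itX}=(1-Ee^{itH})(1-Ee^{-itH'})$. The measures $U=\sum U_k$ and $U'=\sum U_k'$ are the renewal measures of $H$ and $H'$. They are uniformly bounded on unit intervals.
* **(F2)** (Kac, Spitzer [9]) $EM_j-EM_{j-1}=ES_j^+/j$.
* **(F3)** [10, Ch. III] $\sup_xP(S_n\in[x,x+1])\le Cn^{-1/2}$.
* **(F4)** (Bikelis' inequality; see [11]) $|P(S_n\le x\sqrt n)-P(Z\le x)|\le C\delta(\sqrt n)/(1+x^2)$. Hence $ES_n^\pm/\sqrt n=(2\pi)^{-1/2}+O(\delta(\sqrt n))$.
* **(F5)** (Harris' inequality) Two coordinatewise nondecreasing square-integrable functions of independent random variables have nonnegative covariance.

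**Lemma 6.** For $n\ge0$ and $x\ge0$:

(a) $\mu_n[0,x]\le C(1+x)/\sqrt{n+1}$.

(b) $\mu_n[x,x+1]\le C/\sqrt{n+1}$.

(c) $|\mu_n-a_nU|([0,x])\le C\dfrac{1+x}{\sqrt{n+1}}\min\Big(1,\dfrac{1+x}{\sqrt{n+1}}\Big)$.

(d) $0\le mU[0,x)-x\le C(1+x)\,\delta_+(1+x)$.

*Proof.* Part (a) and the bound (2.2) below are standard (compare [4, 12]), and we recall the arguments. We may assume $n\ge1$.

(a) Let $\nu=\min\{k:S_k>x\}$. By (F5), optional stopping and Wald's identity,
$$P(M_n\le x)\,E(x-S_n)^+\le E[x-S_n;M_n\le x]\le ES_\nu=mU[0,x].$$
Since $E(x-S_n)^+\ge ES_n^-\ge c\sqrt n$, (a) follows. It also holds for the walk $-S$.

Next, for $k\ge1$,
$$U_k[x,x+1]+U'_k[x,x+1]\le Ck^{-1}\min\big(1,(1+x)k^{-1/2}\big).\tag{2.2}$$
To see this for $U_k$ and $k\ge3$, split the steps into three blocks of nearly equal length. The walk along the first block must stay positive, and the time-reversed walk along the last block must stay below $x+1$. Given these two blocks, the sum of the middle block must lie in a unit interval. Now apply (a) and (F3). The argument for $U_k'$ is the same.

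(b) By (2.1), $\mu_n\le a_{\lceil n/2\rceil}U+\sum_{n/2<k\le n}a_{n-k}U_k$. Apply (a), (F1) and (2.2).

(c) By (2.2), $a_k-a_{k+1}=\int P(X>y)\,U_k'(dy)\le Ck^{-3/2}$ and $U_k[0,x]\le C(1+x)^2k^{-3/2}$. So by (2.1) the left side of (c) is at most
$$C(1+x)^2\Big(\sum_{1\le k\le n/2}\frac{k}{n^{3/2}}k^{-3/2}+n^{-3/2}\sum_{n/2<k\le n}a_{n-k}+a_n\sum_{k>n}k^{-3/2}\Big)\le\frac{C(1+x)^2}{n}.$$
The other bound in the minimum follows from (a) and (F1).

(d) We have $P(H>y)=\int P(X>y+v)\,U'(dv)\le CE[1+X;X>y]$. Hence $E(H-k)^+\le CT_+(k)$ for $k\ge1$. By Wald's identity, $mU[0,x)-x$ is the mean overshoot of the renewal process at level $x$, which is
$$\int_{[0,x)}E(H-(x-y))^+\,U(dy)\le C\Big(1+\sum_{1\le k\le x}T_+(k)\Big)\le C(1+x)\delta_+(1+x).\qquad\square$$

Since $(n-k+1)(k+1)\ge n$, part (a) gives
$$a_{n-k}\le C\sqrt{(k+1)/n},\qquad 0\le k\le n.\tag{2.3}$$

Define the Lindley process by $W_0=0$ and
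$$W_j=(W_{j-1}+X_j)^+,\qquad Y_j=(W_{j-1}+X_j)^-.$$
Then $W_j=\max_{0\le k\le j}(S_j-S_k)$ has law $\mu_j$. For $\operatorname{Re}z\ge0$ put
$$c_j=\int_{j-1}^j\frac{dv}{\sqrt{2\pi v}},\qquad \omega(z)=2m\int_0^\infty e^{-zy}P(H'>y)\,dy.$$
By (F1), $|\omega(z)|\le\omega(0)=1$.

**Lemma 7.** We have $a_n\sim m\sqrt{2/(\pi n)}$ and $EY_j\le j^{-1/2}$. Uniformly in $j\ge1$ and $\operatorname{Re}z\ge0$,
$$E(1-e^{-zY_j})=z\big[c_j\omega(z)+O(j^{-1/2}\delta(\sqrt j))\big].$$

*Proof.* Put $e_j=j^{-1/2}\delta(\sqrt j)$. For $y\ge0$,
$$P(Y_j>y)=E\,\mu_{j-1}[0,X^--y),\qquad P(H'>y)=E\,U[0,X^--y),\tag{2.4}$$
where the interval is empty if $X^-\le y$. Lemma 6(c) therefore gives
$$\int_0^\infty|P(Y_j>y)-a_{j-1}P(H'>y)|\,dy\le\frac C{\sqrt j}E\Big[X^-(1+X^-)\min\Big(1,\frac{1+X^-}{\sqrt j}\Big)\Big]\le Ce_j.$$
In particular $EY_j=a_{j-1}/(2m)+O(e_j)$. On the other hand, by (F2) and (F4),
$$EY_j=EW_j-EW_{j-1}=ES_j^+/j=c_j+O(e_j).$$
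Thus $EY_j\le j^{-1/2}$ and $a_{j-1}=2mc_j+O(e_j)$. To finish, use $E(1-e^{-zY_j})=z\int_0^\infty e^{-zy}P(Y_j>y)\,dy$. $\square$

For $\operatorname{Re}z\ge0$, $z\ne0$, define $\psi(z)$ by
$$\frac{z^2}2\psi(z)=E[e^{zX}-1-zX;X<0]+\frac{z^2}2E(X^+)^2 .$$
Both $\psi$ and $\omega$ depend on the left tail of $X$, but their difference is controlled by the right tail.

**Lemma 8.** We have $|\psi(z)-1|\le2\delta_-(1/|z|)$ and $|\omega(z)-\psi(z)|\le C\delta_+(1/|z|)$.

*Proof.* By Taylor's formula,
$$\psi(z)-1=2\int_0^\infty(e^{-zy}-1)\,E(X^--y)^+\,dy.$$
Since $|e^{-zy}-1|\le2\min(1,|z|y)$, the first bound follows. By (2.4),
$$\omega(z)-\psi(z)=2E\int_0^{X^-}(e^{-zy}-1)\big(mU[0,X^--y)-(X^--y)\big)\,dy.$$
By Lemma 6(d), its modulus is at most $CE[V^2\delta_+(V)\min(1,|z|V)]$, where $V=1+X^-$. The monotonicity of $\delta_+(v)$ and of $v\delta_+(v)$ gives $\delta_+(v)\min(1,|z|v)\le\delta_+(1/|z|)$ for all $v>0$. $\square$

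## 3. The entropy near the origin, and lower bounds

Since $EM_n^2\le n$, we have $D_n<\infty$ if and only if $\mu_n$ has a density $p_n$ on $(0,\infty)$ with $\int p_n\log^+p_n<\infty$. By (2.1), $\mu_n\ge a_{n-1}F$ on $(0,\infty)$, and $a_{n-1}>0$. So, as observed in [1], finiteness of any $D_n$ implies $D_1<\infty$.

**From now on we assume $D_1<\infty$.** Let $p$ be the density of $F$ on $(0,\infty)$, extended by zero. Write $F=Q+R$, where $Q\ne0$ has density $\min(p,1)\mathbf 1_{(0,x_0)}$ for some fixed $x_0$. Then $\rho:=R(\mathbb R)<1$. Put $\Theta(t)=(1+t)\log(1+t)$, so that $\int\Theta(p)<\infty$.

**Lemma 9.** The densities $p_n$ exist, and there is a function $w\ge0$ with $\int\Theta(w)<\infty$ such that $p_n\le Cn^{-1/2}(1+w)$ for all $n\ge1$. In particular, every $D_n$ is finite.

*Proof.* Iterating $\mu_n\le\mu_{n-1}*Q+a_n\Delta_0+\mu_{n-1}*R$ gives
$$\mu_n\le\sum_{k=0}^{n-1}\mu_{n-1-k}*Q*R^{*k}+\sum_{k=0}^na_{n-k}R^{*k}.$$
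By Lemma 6(b), the first sum has a density bounded by $C\sum_k\rho^k(n-k)^{-1/2}\le Cn^{-1/2}$.

A positive sum has a positive summand, so on $(0,\infty)$ the measure $R^{*k}$ has a density bounded by $k\,p*R^{*(k-1)}$. Let $\Lambda$ be the probability measure proportional to $\sum_{k\ge1}k\sqrt{k+1}\,R^{*(k-1)}$, and let $w=p*\Lambda$. By (2.3), the second sum has density at most $Cn^{-1/2}w$ on $(0,\infty)$. Jensen's inequality gives $\int\Theta(w)\le\int\Theta(p)$. $\square$

Put $\varphi_n(x)=\sqrt{2/(\pi n)}\,e^{-x^2/2n}\mathbf 1_{x>0}$ and
$$\mathcal E_n(L)=\int_L^\infty\Psi(p_n/\varphi_n)\,\varphi_n\,dx,\qquad\mathcal E_n=\mathcal E_n(0).$$
Since $\int p_n=1-a_n$,
$$\mathcal E_n=(1-a_n)D_n+\Psi(1-a_n),\qquad \Psi(1-a_n)\sim\frac{m^2}{\pi n}.\tag{3.1}$$
So it suffices to study $\mathcal E_n$.

By Lemmas 6(c) and 7, $p_n/\varphi_n\to mu$ in $L^1(0,L)$ for each fixed $L$. By Lemma 9, $\Psi(p_n/\varphi_n)\le C(1+\Theta(w))$ on $(0,L)$ when $n\ge L^2$. Dominated convergence gives
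$$\sqrt n\,\big(\mathcal E_n-\mathcal E_n(L)\big)\longrightarrow\sqrt{2/\pi}\int_0^L\Psi(mu)\,dx<\infty.\tag{3.2}$$

**Proposition 10.** For each fixed $L\ge0$ and all large $n$, with $C$ independent of $L$,
$$\delta_-(\sqrt n)\le C\Big(\sqrt{\mathcal E_n(L)}+\frac{L^2}n\Big),\qquad T_+\big(\sqrt{32\,n\log n}\big)\le C\big(\mathcal E_n(L)+n^{-2}\big).$$

*Proof.* Young's inequality $\Psi(t)\ge th-(e^h-1)$ gives, for the test functions $h$ used below,
$$\mathcal E_n(L)\ge\int_L^\infty\big[hp_n-(e^h-1)\varphi_n\big]\,dx.$$

*Left tail.* Take $h=-\lambda x^2/n$ with $\lambda\ge0$. Using $e^h-1\le h+h^2/2$, we get
$$\mathcal E_n(L)\ge\lambda\big(1-EM_n^2/n-L^2/n\big)-\tfrac32\lambda^2.$$
Optimizing in $\lambda$ gives $1-EM_n^2/n\le\sqrt{6\mathcal E_n(L)}+L^2/n$. Since $W_j^2+Y_j^2=(W_{j-1}+X_j)^2$,
$$1-\frac{EM_n^2}n=\frac1n\sum_{j=1}^nEY_j^2\ge\frac14E\big[(X^-)^2\mu_n[0,X^-/2]\big].$$
By Lemmas 6(c), 6(d) and 7, $\mu_n[0,x]\ge c(1+x)/\sqrt n$ as long as $(1+x)/\sqrt n$ is below a small constant. By monotonicity, $\mu_n[0,x]\ge c\min(1,x/\sqrt n)$ for all $x\ge0$ and large $n$. So the last display is at least $c\,\delta_-(\sqrt n)$.

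*Right tail.* Take $B=\sqrt{8n\log n}$ and $h=\frac{x^2}{4n}\mathbf 1_{x>B}$. For large $n$ this gives
$$\mathcal E_n(L)\ge\frac1{4n}E[M_n^2;M_n>B]-Cn^{-2}.$$
The events $\{\max_{k<i}|S_k|\le B,\ X_i>2B\}$, $i\le n$, are disjoint. On the $i$-th of them, $M_n\ge X_i/2>B$. Kolmogorov's inequality gives $P(\max_{k<i}|S_k|\le B)\ge1/2$. Hence $E[M_n^2;M_n>B]\ge nT_+(2B)/8$. $\square$

## 4. The upper bound

**Proposition 11.** Let $\ell=\ell_n\ge1$ and $b=\ell\sqrt n$, and suppose that
$$\varepsilon=\varepsilon_n:=\bar\delta(\sqrt n)+e^{3\ell^2}\delta_+(\sqrt n)\to0.$$
Then for large $n$,
$$\mathcal E_n\le C\Big(\varepsilon^2+T_+(b)+\frac1{\sqrt n}\int_0^{\sqrt n}\delta_+^2\Big).\tag{4.1}$$
If in addition
$$\varepsilon^2+T_+(b)=o(n^{-1/2})\quad\text{and}\quad\int_0^\infty\delta_+^2<\infty,\tag{4.2}$$
then
$$\lim_{L\to\infty}\limsup_{n\to\infty}\sqrt n\,\mathcal E_n(L)=0.\tag{4.3}$$

*Proof.* Let $N=\lceil\sqrt{2\log(1/\varepsilon)}\,\rceil$. Since $\varepsilon\ge cn^{-1/2}$, we have $N=O(\sqrt{\log n})$. Also $e^{-N^2}\le\varepsilon^2$ and $e^{N^2/10}\varepsilon\to0$.

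Throughout, $n$ is large, $s\in\{1,\dots,N\}$ and $t\in\mathbb R$, and all bounds are uniform in $s$ and $t$. We write
$$z=\frac s{\sqrt n}+it,\qquad\zeta=\sqrt n\,z=s+i\tau,\qquad t_n=|t|+n^{-1/2},\qquad\eta=\delta_+(1/|z|)+e^{s^2/10}\varepsilon .$$

**Step 1: removing large positive steps.** Let $A_j=\{\max_{i\le j}X_i\le b\}$ and $\mu^b_j=P(W_j\in\cdot\,,A_j)$. Let $F_b$ and $R_b$ be the restrictions of $F$ and $R$ to $(-\infty,b]$, so that $F_b=Q+R_b$. Define signed measures
$$G_0=\Delta_0,\qquad G_j=E[\Delta_0-\Delta_{-Y_j};A_j].$$
They are supported on $(-\infty,0]$, and $G_j$ has total variation at most $2a_j$. The Lindley recursion gives $\mu_j^b=\mu_{j-1}^b*F_b+G_j$. Iterating, we obtain a truncated form of Nagaev's identity:
$$\mu_n^b=\sum_{k=0}^nF_b^{*k}*G_{n-k}.\tag{4.4}$$

The variable $Y_j$ is nonincreasing in each step. So for $j\le n$, (F5) gives
$$E[Y_j;A_j^c]\le EY_j\cdot nP(X>b)\le j^{-1/2}\delta(\sqrt j).$$
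Together with Lemma 7, this yields
$$\hat G_j(z)=z\big[c_j\omega(z)+O(j^{-1/2}\delta(\sqrt j))\big],\qquad1\le j\le n.\tag{4.5}$$

**Step 2: the transform of one step.** Let $f=\hat F_b$. Since $EX=0$,
$$f(z)=1+\frac{z^2}2\psi(z)+E\Big[e^{zX}-1-zX-\frac{z^2X^2}2;\,0<X\le b\Big]-E\Big[1+zX+\frac{z^2X^2}2;\,X>b\Big].$$
The last term is $O(|z|^2T_+(b))=O(|z|^2\varepsilon)$, because $|z|b\ge1$.

In the middle term the integrand is at most $C|zX|^2\min(1,|z|X)e^{sX/\sqrt n}$ in modulus. The range $X\le\sqrt n/s$ contributes $O(|z|^2\delta_+(1/|z|))$. Since $s\ell\le s^2/12+3\ell^2$, the remaining range contributes at most
$$C|z|^2e^{s\ell}T_+(\sqrt n/s)\le C|z|^2se^{s\ell}\delta_+(\sqrt n)\le C|z|^2e^{s^2/10}\varepsilon .$$
Therefore
$$f(z)=1+\frac{z^2}{2}\big(\psi(z)+O(\eta)\big).\tag{4.6}$$

Fix a small $\gamma>0$ and let $|t|\le\gamma$. Then $|z|\le C\eta$. Also $\delta_-(1/|z|)\le|\zeta|\delta(\sqrt n)\le|\zeta|\eta$. By (4.6) and Lemma 8, if $\gamma$ is small enough,
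$$\xi:=n\log f(z)=\frac{\zeta^2}2\beta,\qquad\beta=\omega(z)+O(\eta),\qquad|\beta-1|\le\min\big(\tfrac15,\,C|\zeta|\eta\big).\tag{4.7}$$
Put $\xi_0=\zeta^2/2$. For $\xi'$ on the segment $[\xi_0,\xi]$ and $0\le v\le1$, it follows that
$$|e^{v\xi'}|\le e^{0.6s^2-0.4v\tau^2}.\tag{4.8}$$

**Step 3: low frequencies.** We claim that, for $|t|\le\gamma$,
$$\sqrt n\,|\hat\mu_n^b(z)-\hat\varphi_n(z)|\le Ce^{3s^2/4}\,\frac{\varepsilon+\delta_+(1/t_n)}{t_n}.\tag{4.9}$$
Define
$$J(\xi)=\frac1{\sqrt{2\pi}}\int_0^1\frac{e^{v\xi}}{\sqrt{1-v}}\,dv,\qquad\Phi(\xi)=e^\xi+\frac2\zeta\,\xi J(\xi).$$
We have $\hat\varphi_n(z)=Ee^{\zeta|Z|}=e^{\xi_0}\big(1+\sqrt{2/\pi}\int_0^\zeta e^{-x^2/2}dx\big)$. The substitution $x=\zeta\sqrt{1-v}$ gives, for every real $t$,
$$\hat\varphi_n(z)=e^{\xi_0}+\zeta J(\xi_0)=\Phi(\xi_0).\tag{4.10}$$

By (4.4), $\hat\mu_n^b=f^n+\sum_{j=1}^nf^{n-j}\hat G_j$. Insert (4.5), use (4.8), and split the sum of the error terms at $j=n/2$. That sum is at most
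$$C|z|e^{0.6s^2}\Big(e^{-0.2\tau^2}\sqrt n\,\bar\delta(\sqrt n)+\frac{\delta(\sqrt n)}{\sqrt n}\sum_{k=0}^{n-1}e^{-0.4kt^2}\Big)\le Ce^{0.6s^2}\frac{|\zeta|\varepsilon}{1+\tau^2}.$$

For $v\in[j-1,j]$ we have $f^{n-j}=e^{(1-v/n)\xi}(1+O(|z|^2))$. By (4.8), $\int_0^1|e^{v\xi}|(1-v)^{-1/2}dv\le Ce^{0.6s^2}/(1+\tau^2)$. Hence
$$\sum_{j=1}^nf^{n-j}c_j=\sqrt n\Big[J(\xi)+O\Big(\frac{|z|^2e^{0.6s^2}}{1+\tau^2}\Big)\Big].$$
Replacing $\omega(z)$ by $\beta=2\xi/\zeta^2$ with the help of (4.7), we obtain
$$\hat\mu_n^b(z)=\Phi(\xi)+O\Big(e^{0.6s^2}\frac{|\zeta|\eta}{1+\tau^2}\Big).\tag{4.11}$$

It remains to compare $\Phi(\xi)$ with $\Phi(\xi_0)$. Since $(1+v\xi)e^{v\xi}=\partial_v(ve^{v\xi})$, integration by parts on $[0,\frac12]$ gives
$$\sqrt{2\pi}\,(\xi J(\xi))'=\frac{e^{\xi/2}}{\sqrt2}-\frac12\int_0^{1/2}\frac{ve^{v\xi}}{(1-v)^{3/2}}\,dv+\int_{1/2}^1\frac{(1+v\xi)e^{v\xi}}{\sqrt{1-v}}\,dv.$$
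By (4.8), this derivative is $O(s^2e^{0.6s^2}(1+\tau^2)^{-2})$ along $[\xi_0,\xi]$. As $|\xi-\xi_0|\le C|\zeta|^3\eta$ and $|\zeta|^2\le s^2(1+\tau^2)$,
$$|\Phi(\xi)-\Phi(\xi_0)|\le Cs^4e^{0.6s^2}\frac{\eta}{1+\tau^2}.$$
Combine this with (4.10) and (4.11). Since $1+|\tau|=\sqrt n\,t_n$ and $\eta\le s\,\delta_+(1/t_n)+e^{s^2/10}\varepsilon$, we get (4.9).

**Step 4: an $L^2$ estimate.** Let $\sigma_n=\sum_{k=0}^nR_b^{*k}*G_{n-k}$. Every term of $\mu_n^b-\sigma_n$ contains a factor $Q$. This signed measure therefore has a bounded integrable density $g_n$ on $\mathbb R$, which vanishes beyond $nb$, and
$$\hat g_n=\sum_{k=1}^n(f^k-\hat R_b^{\,k})\,\hat G_{n-k}.\tag{4.12}$$

Put $\theta=s/\sqrt n$. By (4.6) at $t=0$,
$$E[|e^{\theta X}-1|;X\le b]\le f(\theta)-P(X\le b)+2\theta EX^-\to0.$$
So $f(z)-\hat F(it)\to0$ and $\hat R_b(z)-\hat R(it)\to0$ uniformly. Since $F$ has an absolutely continuous component, there is $\vartheta<1$ such that $|\hat R_b(z)|\le\vartheta$ for all $t$, and $|f(z)|\le\vartheta$ for $|t|\ge\gamma$.

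By (2.3), $|\hat\sigma_n(z)|\le Cn^{-1/2}$ for all $t$. For $|t|\ge\gamma$ we have $|f^k-\hat R_b^{\,k}|\le k\vartheta^{k-1}|\hat Q|$, and hence $|\hat g_n(z)|\le Cn^{-1/2}|\hat Q(z)|$. By (4.10), $\sqrt n\,|\hat\varphi_n(z)|\le Ce^{3s^2/4}/|t|$.

Let $d_{n,s}(t)=\sqrt n\,(\hat g_n(z)-\hat\varphi_n(z))$. These bounds and (4.9) give
$$|d_{n,s}(t)|\le Ce^{3s^2/4}\times\begin{cases}1+\dfrac{\varepsilon+\delta_+(1/t_n)}{t_n},&|t|\le\gamma,\\[2mm]|t|^{-1}+|\hat Q(z)|,&|t|>\gamma.\end{cases}\tag{4.13}$$
Since $Q$ has a bounded, compactly supported density, $\hat Q(z)\to\hat Q(it)$ in $L^2(dt)$, uniformly in $s$. Plancherel's theorem and the substitution $x=1/t_n$ now give, for all $L\ge0$,
$$I_n(s,L):=n\int_L^\infty(g_n-\varphi_n)^2e^{2sx/\sqrt n}dx\le Ce^{3s^2/2}\Big(\sqrt n\,\varepsilon^2+\int_0^{\sqrt n}\delta_+^2\Big).\tag{4.14}$$

Now assume (4.2) and fix $s$. For fixed $t\ne0$ and fixed $k$, (4.5) gives $\sqrt n\,\hat G_{n-k}(z)\to it\,\omega(it)/\sqrt{2\pi}$. As $|\hat F(it)|<1$, the bound (2.3) lets us pass to the limit in the series (4.12), so $\sqrt n\,\hat g_n(z)$ converges. Integration by parts and the Riemann–Lebesgue lemma give $\sqrt n\,\hat\varphi_n(z)\to-\sqrt{2/\pi}/(it)$. Thus $d_{n,s}$ converges at every $t\neq0$.

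In (4.13), the term $\delta_+(1/t_n)/t_n$ is at most $\delta_+(1/|t|)/|t|$, which is in $L^2$ by (4.2). Also $\varepsilon/t_n\to0$ in $L^2$. So $|d_{n,s}|$ is bounded by a fixed $L^2$ function plus a function tending to $0$ in $L^2$. By Vitali's theorem, $d_{n,s}$ converges in $L^2$. By Plancherel's theorem, so does $\sqrt n\,(g_n-\varphi_n)e^{sx/\sqrt n}$. Consequently, under (4.2),
$$\lim_{L\to\infty}\limsup_{n\to\infty}I_n(s,L)=0\qquad\text{for each fixed }s.\tag{4.15}$$

**Step 5: from $L^2$ to entropy.** For any decomposition $p_n-\varphi_n=g+h$ on $(0,\infty)$,
$$\Psi(p_n/\varphi_n)\,\varphi_n\le\frac{4g^2}{\varphi_n}+C|h|\Big(1+\frac{x^2}n\Big)+\frac C{\sqrt n}\Theta(w).\tag{4.16}$$
Where $|h|\le|g|$, this follows from $\Psi(v)\le(v-1)^2$. Elsewhere, use $\Psi(v)\le|v-1|(1+\log^+v)$. There Lemma 9 gives
$$\log^+\frac{p_n}{\varphi_n}\le C+\frac{x^2}{2n}+\log(1+w),\qquad|p_n-\varphi_n|\le\min\Big(2|h|,\frac{C(1+w)}{\sqrt n}\Big),$$
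and (4.16) follows.

Take $g=(g_n-\varphi_n)\mathbf 1_{x\le2N\sqrt n}$. For $0<y\le2N$, the choice $s=\lceil y/2\rceil$ shows that $e^{y^2/2}\le e^2\sum_{s=1}^Ne^{2sy-2s^2}$. Hence
$$\int_L^\infty\frac{g^2}{\varphi_n}\le\frac C{\sqrt n}\sum_{s=1}^Ne^{-2s^2}I_n(s,L).\tag{4.17}$$
Let $p_n^b\le p_n$ be the density of $\mu_n^b$ on $(0,\infty)$. Then
$$|h|\le(p_n-p_n^b)+|p_n^b-g_n|+(p_n^b+\varphi_n)\mathbf 1_{x>2N\sqrt n}.$$
We integrate these three terms against $1+x^2/n$ over $(L,\infty)$.

*First term.* We have $W_n\le X_i^++W_n^{(i)}$, where $W_n^{(i)}$ is computed with $X_i$ replaced by $0$. The variable $W_n^{(i)}$ is independent of $X_i$ and has second moment at most $n$. So the integral is at most
$$\sum_{i=1}^nE[1+W_n^2/n;X_i>b]\le5T_+(b).$$

*Second term.* The function $p_n^b-g_n$ is the density of $\sigma_n$ on $(0,\infty)$, and each $G_j$ is supported on $(-\infty,0]$. By (2.3), the integral is at most $Cn^{-1/2}\chi(L)$, where
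$$\chi(L)=\sum_{k\ge1}\sqrt{k+1}\int_{(L,\infty)}(1+x^2)\,R^{*k}(dx).$$
Since $\int(1+x^2)R^{*k}(dx)\le Ck^2\rho^k$, we have $\chi(0)<\infty$ and $\chi(L)\to0$ as $L\to\infty$.

*Third term.* By (4.9) with $s=N$ and $t=0$, we have $\int e^{Nx/\sqrt n}(p_n^b+\varphi_n)\le Ce^{3N^2/4}$. The function $(1+y^2)e^{-Ny}$ is nonincreasing. So the integral is at most $CN^2e^{-5N^2/4}\le C\varepsilon^2$.

Altogether,
$$\mathcal E_n(L)\le C\big(\varepsilon^2+T_+(b)\big)+\frac C{\sqrt n}\Big(\sum_{s=1}^Ne^{-2s^2}I_n(s,L)+\chi(L)+\int_L^\infty\Theta(w)\Big).$$
Taking $L=0$ and using (4.14) proves (4.1). Under (4.2), the $s$-th summand is at most $Ce^{-s^2/2}$ by (4.14), so (4.15) yields (4.3). $\square$

## 5. Proofs of Theorems 1–3 and Corollary 5

**Proof of Theorem 1.** Apply (4.1) with $\ell=1$, so that $\varepsilon\le C\bar\delta(\sqrt n)$. By the Cauchy–Schwarz and Hardy inequalities, and since $T\le1$,
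$$\bar\delta(x)^2\le\frac1x\int_0^x\delta^2\le\frac4x\int_0^xT^2\le4\delta(x).$$
Hence $\mathcal E_n\le C\delta(\sqrt n)$ for large $n$. The theorem follows from (3.1) and the finiteness of each $D_n$. $\square$

For the remaining proofs we first restate the tail conditions. Note that
$$T_\pm(x)=x^2P(X^\pm>x)+2\int_x^\infty yP(X^\pm>y)\,dy.$$
Let $0<r\le1/2$. By this identity and monotonicity, for any fixed $a>0$ the two conditions in (1.1) are respectively equivalent to
$$T_+(a\sqrt{n\log n})=O(n^{-r}),\qquad\delta_-(\sqrt n)^2=O(n^{-r}).\tag{5.1}$$
Since $r<1$, one may replace $\delta_-$ by $\bar\delta_-$ here. The same equivalences hold with $o$. Moreover, (1.1) implies
$$\delta_+(x)=O(x^{-3r/2}).\tag{5.2}$$

Whenever (5.2) holds, choose $\ell^2=\max(1,\frac r{24}\log n)$. Then
$$\varepsilon=\bar\delta_-(\sqrt n)+O(n^{-5r/8}),\tag{5.3}$$
and (4.1) gives
$$\mathcal E_n=O\Big(\bar\delta_-(\sqrt n)^2+T_+\big(\sqrt{(r/24)\,n\log n}\big)+n^{-5r/4}+n^{-1/2}\Big).\tag{5.4}$$

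**Proof of Theorem 2.** The necessity of $D_1<\infty$ was shown in Section 3. By (3.1), we may replace $D_n$ by $\mathcal E_n$. The necessity of (1.1) follows from Proposition 10 with $L=0$ and from (5.1). Sufficiency follows from (5.1) and (5.4). For $r<1/2$ the last two terms in (5.4) are $o(n^{-r})$, so the same argument proves the version with $o$. $\square$

**Proof of Theorem 3.** By (3.1) and (3.2), $\liminf\sqrt n\,D_n\ge\sqrt{2/\pi}\,K$, and (1.2) is equivalent to (4.3).

If (4.3) holds, let $n\to\infty$ and then $L\to\infty$ in Proposition 10. This gives the $o$-version of (5.1) with $r=1/2$, which is (1.3).

Conversely, assume (1.3) and choose $\ell$ as above with $r=1/2$. By (5.2), $\delta_+(x)=O(x^{-3/4})$, so $\delta_+\in L^2$. By (5.3) and the $o$-version of (5.1), $\varepsilon^2+T_+(b)=o(n^{-1/2})$. Thus (4.2) holds, and Proposition 11 gives (4.3). $\square$

**Proof of Corollary 5.** The upper bound follows from (5.4) with $r=\min(\alpha_+,1)/2$. The lower bound follows from Proposition 10 and Theorem 3, because $K>0$ by Theorem 4. $\square$

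## 6. Proof of Theorem 4

**When $K$ vanishes.** Put $\lambda=1/m$. We have $K=0$ if and only if $U=\Delta_0+\lambda\,dx$ on $[0,\infty)$. By Laplace transforms, this means that $H$ is exponential with rate $\lambda$.

By (F1), $F=\mathcal L(H)+\mathcal L(-H')-\mathcal L(H)*\mathcal L(-H')$, where $\mathcal L$ denotes the law. If $H$ is exponential, $F$ therefore has density $(1-Ee^{-\lambda H'})\lambda e^{-\lambda x}$ on $(0,\infty)$. Conversely, if the positive steps are exponential, lack of memory shows that $H$ has the same exponential law.

Assume from now on that we are in this case. If $E|X|^3=\infty$, then $\sqrt n\,\delta_-(\sqrt n)\to\infty$, and Proposition 10 with (3.1) gives $nD_n\to\infty$. So assume $E|X|^3<\infty$.

**A formula for $p_n$.** Let $q=P(X>0)$. In this section put
$$f(z)=E[e^{zX};X\le0]+\frac q{1-mz},\qquad V(z)=\frac{z(1-mz)f'(z)}{f(z)-1}.$$
On $\operatorname{Re}z>0$, the only singularity of $f$ is a simple pole at $\lambda$. The factorization in (F1) extends to this half-plane:
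$$1-f(z)=-\frac{mz}{1-mz}\big(1-Ee^{-zH'}\big).$$
So $f\ne1$ there, and $V$ is holomorphic there.

For $0<v<1$, let $\theta\in(0,\lambda)$ solve $vf(\theta)=1$. Stop the martingale $v^ke^{\theta S_k}$ at $\nu=\min\{k:S_k>x\}$. The overshoot is exponential and independent of $\nu$, and the stopped martingale is dominated by the integrable variable $e^{\theta S_\nu}$. This gives the classical identity $Ev^\nu=(1-m\theta)e^{-\theta x}$, that is,
$$\sum_{n\ge0}v^nP(M_n>x)=\frac{(1-m\theta)e^{-\theta x}}{1-v}.\tag{6.1}$$

For $0<\alpha<\lambda$, let $\Gamma$ be the clockwise boundary of the rectangle $\alpha\le\operatorname{Re}z\le3\lambda$, $|\operatorname{Im}z|\le2\lambda$. For small $v$ we have $|vf|<1$ on $\Gamma$. By the argument principle, $\theta$ is then the only zero of $1-vf$ inside $\Gamma$. By the residue theorem, the right side of (6.1) equals
$$\frac1{2\pi i}\oint_\Gamma\frac{e^{-zx}V(z)}{z\,(1-vf(z))}\,dz.$$
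Comparing coefficients of $v^n$ and differentiating in $x$ gives
$$p_n(x)=\frac1{2\pi i}\oint_\Gamma e^{-zx}f(z)^nV(z)\,dz,\qquad x>0.\tag{6.2}$$

**Asymptotics.** As $z\to0$ with $\operatorname{Re}z\ge0$, Taylor expansion of $f$ and $f'$ gives
$$\log f(z)=\frac{z^2}2+\frac{\kappa z^3}6+o(|z|^3),\qquad\frac{V(z)}2=1+\Big(\frac\kappa6-m\Big)z+o(|z|).$$
Choose a small $\gamma>0$ such that $|\log f(z)-z^2/2|\le|z|^2/8$ for such $z$ with $|z|\le2\gamma$.

On the top, bottom and right sides of $\Gamma$ we have $|1-mz|\ge2$, so $|f|\le1-q/2$. Also $|f(it)|<1$ for $t\neq0$. By continuity there are $\alpha_0\in(0,\gamma)$ and $\vartheta<1$ with the following property: for all $\alpha\le\alpha_0$, we have $|f|\le\vartheta$ and $|V|\le C$ on $\Gamma\setminus\{\alpha+it:|t|\le\gamma\}$. That part of $\Gamma$ contributes $O(\vartheta^ne^{-\alpha x})$ to (6.2).

For $x>\alpha_0n$, take $\alpha=\alpha_0$. Then $p_n(x)\le Ce^{-\alpha_0x+5n\alpha_0^2/8}\le Ce^{-3\alpha_0x/8}$. Since $\Psi(v)\le 1+v\log^+v$, this range contributes an exponentially small amount to $\mathcal E_n$.

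For $x=y\sqrt n\le\alpha_0n$, take $\alpha=x/n$. With $\zeta=y+i\tau$ and $z=\zeta/\sqrt n$, formula (6.2) becomes
$$\frac{p_n(x)}{\varphi_n(x)}=\frac1{\sqrt{2\pi}}\int_{|\tau|\le\gamma\sqrt n}e^{-\tau^2/2}\Big[e^{n(\log f(z)-z^2/2)}\frac{V(z)}2\Big]d\tau+O(\sqrt n\,\vartheta^n).$$
The bracket differs from $1$ by at most $Cn^{-1/2}(1+|\zeta|^3)e^{|\zeta|^2/8}$. For fixed $\zeta$ it equals
$$1+n^{-1/2}\Big(\frac\kappa6\zeta^3+\Big(\frac\kappa6-m\Big)\zeta+o(1)\Big).$$
Hence $\sqrt n\,|p_n/\varphi_n-1|\le C(1+y^3)e^{y^2/8}$. Since $E(y+iZ)^3=y^3-3y$, for fixed $y$ we get
$$\sqrt n\Big(\frac{p_n(y\sqrt n)}{\varphi_n(y\sqrt n)}-1\Big)\to\Pi(y):=\frac\kappa6(y^3-2y)-my.$$

Now $\Psi(1+v)\le v^2$, and $\Psi(1+v)\sim v^2/2$ as $v\to0$. Dominated convergence gives
$$n\mathcal E_n\to\frac12E\,\Pi(|Z|)^2=\frac{7\kappa^2}{72}-\frac{\kappa m}6+\frac{m^2}2.$$
By (3.1), subtracting $m^2/\pi$ gives the stated limit of $nD_n$. Finally, $E\,\Pi(|Z|)=-m\sqrt{2/\pi}$, so this limit equals $\frac12\operatorname{Var}\Pi(|Z|)$. It is positive because $\Pi$ is not constant. $\square$
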